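\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[The figure-eight knot with an arbitrary complex parameter]
{The colored Jones polynomials of the figure-eight knot with an arbitrary complex parameter}
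\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We complete the determination, for all complex $\xi$, of the asymptotic behavior of the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp(\xi/N)$. It follows that the limit formula of Murakami and Yokota, once corrected, reaches every hyperbolic Dehn surgery. We also show that the two-sided form of the generalized volume conjecture fails for every hyperbolic knot.
\end{abstract}
\maketitle

\section{Introduction}
For a knot $K$ in $S^3$ we write $J_N(K;t)$ for its $N$-dimensional colored Jones polynomial, which takes the value $1$ on the unknot. Throughout, $E$ is the figure-eight knot, $\Delta(t)=-t+3-t^{-1}$ is its Alexander polynomial, and $i=\sqrt{-1}$.

The volume conjecture of R.~Kashaev \cite{Kashaev}, in the form due to H.~Murakami and J.~Murakami \cite{MM}, says that the growth of $J_N(K;e^{2\pi i/N})$ gives the volume of a hyperbolic knot. Following S.~Gukov \cite{Gukov}, one expects that moving $2\pi i$ deforms the hyperbolic structure. The following is a weak form of a common formulation (see \cite[Conjecture~1.6]{M23}).

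\begin{conj}\label{conj}
For a hyperbolic knot $K$ there is a holomorphic function $H$ on a neighborhood $U$ of $0$, with $\Im H(0)=\Vol(S^3\setminus K)$, such that
\begin{equation}\label{eq:MY}
(u+2\pi i)\lim_{N\to\infty}\frac{\log J_N\bigl(K;e^{(u+2\pi i)/N}\bigr)}{N}=H(u)
\end{equation}
for all $u\in U\setminus\pi i\Q$.
\end{conj}

The main theorem of H.~Murakami and Y.~Yokota \cite{MY} asserts this for $E$, with an unspecified neighborhood and an explicit $H$. From $H$ they compute the volumes and the Chern--Simons invariants of the Dehn surgery spaces with $u$ small.

Much work has since been done on $J_N(E;e^{\xi/N})$ for other $\xi$. Because $J_N(E;t)=J_N(E;t^{-1})$ has real coefficients, one may assume $\Re\xi\ge0$ and $\Im\xi\ge0$. Put $\kappa:=\arccosh(3/2)=0.962\ldots$. The point $2\pi i$ was treated by J.~Andersen and S.~Hansen \cite{AH}. The half-lines $\Im\xi\in2\pi\Z$, $\Re\xi>0$ were treated by Murakami, partly with K.~Hikami and A.~Tran \cite{HM,M07,M13,M22,M25,M23,MT}. Convergence to $1/\Delta(e^\xi)$ is known for $|2\cosh\xi-2|<1$, $|\Im\xi|<\pi/3$ \cite{M07}. For $\xi=2\pi ir$ the growth rate is known if $5/6<r<7/6$ and $1/r$ has finite irrationality measure \cite{M04}. Recently A.~Hock and S.~Shadrin \cite{HS} obtained an expansion to all orders near the segment $2\pi i+(0,\kappa)$. The work closest to ours is \cite{M26}, where Murakami treats a part of the region $0<\Im\xi<\pi/2$, $\Re\cosh\xi>1/2$, and expects his formulas to hold in all of it.

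In this paper we settle all the remaining values of $\xi$. One formula covers the open quadrant (Theorem~\ref{thm:main}), and it confirms the expectation of \cite{M26}. A second theorem covers the imaginary axis (Theorem~\ref{thm:imag}). They show how far \eqref{eq:MY} extends, and also that it needs two corrections. For $\Re u<0$ the limit is $H(-u)$ rather than $H(u)$. For imaginary $u$ the limit exists only under a Diophantine condition, which we identify exactly; the need for some such condition was noticed in the erratum to \cite{M04}. In the appendix we prove that Conjecture~\ref{conj}, as stated, is false for every hyperbolic knot. We do not address its restriction to $\Re u>0$ for knots other than $E$.

In the open quadrant we use the saddle point method only near a sequence of short slits. Between the slits we regard the recurrence relation of $J_N$ as a boundary value problem, which obeys a maximum principle. The recurrence was used for asymptotic questions by S.~Garoufalidis and J.~Geronimo \cite{GG}, and at roots of unity by L.~Charles and J.~March\'e \cite{CM}. The cancellation of two exponentials on the imaginary axis, which lies behind both corrections, was explained physically by E.~Witten \cite{Witten}. See also \cite{Kakuta} for cone manifolds in a different limit.

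\section{Main result}
We begin with the functions that appear in the formulas. Put
\[
\Sigma_m:=2\pi im+(0,\kappa],\qquad
\Omega:=\{\zeta\in\C\mid\Re\zeta>0\}\setminus\bigcup_{m\in\Z}\Sigma_m .
\]
The domain $\Omega$ is simply connected, and $X:=2\cosh\zeta$ avoids $[-2,3]$ on it. The $A$-polynomial of $E$ gives the equation
\[
\ell+\ell^{-1}=X^2-X-4 .
\]
Its right hand side lies in $[-2,2]$ only if $X\in[-2,-1]\cup[2,3]$. Hence it has a unique solution $\ell(\zeta)$ with
\begin{equation}\label{eq:hyp}
|\ell(\zeta)|>1\qquad(\zeta\in\Omega).
\end{equation}
We define holomorphic functions on $\Omega$ by
\[
S(\zeta):=\int_\kappa^\zeta\log\ell(t)\,dt,\qquad
A(\zeta):=\bigl((X-3)(X+1)\bigr)^{-1/4},
\]
where $\log\ell$ and $A$ are positive on $(\kappa,\infty)$. On a slit $\Sigma_m$ we use their boundary values from above. By \eqref{eq:dilog} below, $S$ is the continuation of the dilogarithmic potential used in \cite{M26,MT}.

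\begin{thm}\label{thm:main}
Let $\Re\xi>0$ and $\Im\xi>0$, put $m:=\lfloor\Im\xi/2\pi\rfloor$, and assume $\xi\ne\kappa+2\pi im$. Put $\varepsilon_0:=0$ and $\varepsilon_m:=i$ for $m\ge1$. Then
\begin{multline*}
J_N(E;e^{\xi/N})=\frac1{\Delta(e^\xi)}+O(N^{-2})
+\frac{A(\xi)}{2\sinh(\xi/2)}\sqrt{\frac{2\pi N}{\xi}}\\
\times\Bigl\{e^{NS(\xi)/\xi}\bigl(1+O(N^{-1})\bigr)
+\varepsilon_m\,e^{N(8\pi^2m^2-S(\xi))/\xi}\bigl(1+O(N^{-1})\bigr)\Bigr\},
\end{multline*}
uniformly on compact sets of such $\xi$. The square root is the principal one.
\end{thm}

\begin{rem}\label{rem:d}
We write $\lim N^{-1}\log J_N=\lambda$ if $N^{-1/2}e^{-N\lambda}J_N$ has a nonzero limit; thus $\lambda$ is defined modulo $2\pi i$. The dominant term in Theorem~\ref{thm:main} is decided by the sign of
\[
d(\xi):=\Re\frac{S(\xi)-4\pi^2m^2}{\xi}.
\]
If $d(\xi)>0$, then $\lambda=S(\xi)/\xi$. If $d(\xi)<0$ and $m\ge1$, then $\lambda=(8\pi^2m^2-S(\xi))/\xi$. If $m=0$, then $J_N$ converges if and only if $d(\xi)<0$, and the limit is $1/\Delta(e^\xi)$. By Lemma~\ref{lem:S}, the set $d<0$ consists of one region above each slit $\Sigma_m$, and this region lies below the line $\Im\xi=(2m+1)\pi$.
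\end{rem}

Next let $\xi=2\pi ir$ with $r>0$. Now $m$ denotes an integer nearest to $r$, and we put
\[
\beta:=2\pi|r-m|,\qquad h:=\frac{2\pi r}{N},\qquad \vartheta_j:=\frac{\pi(\beta+2\pi j)}{h}.
\]
For $\beta<2\pi/3$ put
\[
\theta:=\arccos(\cos\beta-\tfrac12),\qquad V(\beta):=\int_\theta^\pi\log(2\cos\beta-2\cos t)\,dt .
\]
Then $V(\beta)$ is the volume of the hyperbolic cone manifold with singular locus $E$ and cone angle $\beta$ \cite{MR}. For $\beta\ge2\pi/3$ put $s_0:=\arccosh(\frac12-\cos\beta)$. Finally, for $\beta>0$ put
\begin{gather*}
\chi(s):=\int_0^s\log(2\cos\beta+2\cosh t)\,dt,\\
B_N:=\frac1{\sin(\beta/2)}\sum_{k=0}^{\lfloor r\rfloor}(-1)^ke^{i\vartheta_k}\prod_{j=-k}^{k-1}2\sin\vartheta_j .
\end{gather*}
Note that $B_N$ is bounded.

\begin{thm}\label{thm:imag}
Fix $r>0$ and write $J_N:=J_N(E;e^{2\pi ir/N})$.
\begin{enumerate}
\item If $r<1/3$, then $J_N\to1/\Delta(e^{2\pi ir})$.
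\item If $m\ge1$ and $\beta<2\pi/3$, then
\[
J_N=\frac{\sin\vartheta_0}{\sin(\beta/2)}\,J_m\bigl(E;e^{2\pi iN/r}\bigr)\sqrt{\frac{\pi}{h\sin\theta}}\;e^{V(\beta)/h}\bigl(1+O(h)\bigr)+O(1),
\]
where the first quotient means $2\pi/h$ if $\beta=0$.
\item If $\beta=2\pi/3$, then $J_N=-3^{-1/6}\Gamma(1/3)\,h^{-2/3}\Re\bigl(e^{\pi i/3}B_N\bigr)+O(1)$.
\item If $\beta>2\pi/3$, then
\[
J_N=-\sqrt{\frac{\pi}{h\sinh s_0}}\;\Re\bigl(e^{i\chi(s_0)/h+\pi i/4}B_N\bigr)+O(1).
\]
\end{enumerate}
\end{thm}

Up to symmetry, the two theorems omit only the real axis and the points $\kappa+2\pi im$. There the asymptotic behavior is known \cite{HM,M07,M25,MT}.

To compare with \cite{MY}, let $\cU$ be the strip $|\Im u|<\pi$ with the real points $|u|\ge\kappa$ and the imaginary points $|u|\ge2\pi/3$ removed. It is the part of the strip where $(X-3)(X+1)\notin[0,\infty)$, for $X=2\cosh u$. On $\cU$ put
\[
\sz:=\tfrac12-\sinh u+\tfrac12\sqrt{(X-3)(X+1)},\quad \sw:=\sz+2\sinh u,\quad v:=2\log\bigl(\sz(1-\sz)\bigr),
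\]
where the root has positive imaginary part and $v(0)=0$. The function $H$ of \cite{MY} is given by $H'=v/2+\pi i$ and $H(0)=i\Vol(S^3\setminus E)$, so it is holomorphic on $\cU$.

\begin{cor}\label{cor:MY}
Let $K=E$ and $u\in\cU$.
\begin{enumerate}
\item Suppose $\Re u>0$. Then \eqref{eq:MY} holds if $\Im u\le0$ or $d(u+2\pi i)<0$, and in particular if $u$ is small. It fails if $\Im u>0$ and $d(u+2\pi i)>0$.
\item Suppose $\Re u<0$. If \eqref{eq:MY} holds at $-\bar u$, then its left hand side at $u$ equals $H(-u)=H(u)-2\pi iu$.
\item Suppose that $(p,q)$-Dehn surgery along $E$ is hyperbolic. After replacing $(p,q)$ by $(-p,-q)$ if necessary, its parameter satisfies $u\in\cU$, $\Re u\ne0$ and $\Im u\le0$. Hence the limit in \eqref{eq:MY} exists and determines $H(u)$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:dioph}
Let $m\ge1$ and $0<|r-m|<1/3$, and put $P_m(t):=(t^m-1)J_m(E;t)$. Then
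\[
2\pi r\limsup_{N\to\infty}\frac{\log|J_N(E;e^{2\pi ir/N})|}{N}=V(\beta).
\]
The upper limit is a limit if and only if $N^{-1}\log|P_m(e^{2\pi iN/r})|\to0$. This condition holds for almost all $r$, and it fails on a dense $G_\delta$ set, hence for uncountably many irrational $r$ in every subinterval.
\end{cor}

\section{Estimates of the colored Jones polynomials}
We put $\hbar:=\xi/N$ and $Q^a:=e^{4\pi^2a/\hbar}$. For $u\equiv\pm\xi\pmod{2\pi i}$, the formula of K.~Habiro and T.~L\^e (see \cite{Habiro,MY}) reads
\begin{equation}\label{eq:habiro}
J_N(E;e^\hbar)=\sum_{n\ge0}T_n,\qquad T_n:=\prod_{j=1}^n(2\cosh u-2\cosh j\hbar),
\end{equation}
and $T_n=0$ for $n\ge N$. The letter $c$ stands for small positive constants.

We first collect some properties of $S$. For $u>\kappa$ put $\varphi:=\arccosh(\cosh u-\frac12)$. A direct calculation gives
\begin{equation}\label{eq:phi}
\ell(u)^{\pm1}=2\cosh(u\pm\varphi)-2,\qquad A(u)^{-2}=2\sinh\varphi .
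\end{equation}
With $\Phi(t):=\int_0^t\log(2\cosh u-2\cosh t')\,dt'$ we have
\begin{equation}\label{eq:dilog}
S(u)=\Phi(\varphi)=\Li_2(e^{-u-\varphi})-\Li_2(e^{-u+\varphi})+u\varphi,
\end{equation}
since both sides vanish at $\kappa$ and have derivative $\log\ell$.

\begin{lem}\label{lem:S}
Let $\Re\xi>0$ and $\Im\xi>0$. Put $s(\zeta):=\Re(S(\zeta)/\xi)$ and $\omega:=4\pi^2\Re(1/\xi)>0$.
\begin{enumerate}
\item The functions $S(\zeta)-\zeta^2$ and $e^{\zeta/2}A(\zeta)$ have period $2\pi i$. For large $\Re\zeta$ they are real power series in $e^{-\zeta}$, with constant terms $-\pi^2/6$ and $1$.
\item We have $S(u)>0$ for $u>\kappa$. For $0\le u<\kappa$ we have $S(u-i0)=-S(u+i0)\in i\R_{>0}$ and $A(u-i0)=iA(u+i0)\in e^{\pi i/4}\R_{>0}$.
\item The function $s$ is strictly increasing on each component of $\R_{>0}\xi\cap\Omega$. At a point $\zeta=u+2\pi ik$ of this ray, $s(\zeta)=k^2\omega+\Re(S(u)/\xi)$.
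\item If $(2m+1)\pi\le\Im\xi<(2m+2)\pi$, then $d(\xi)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both $e^{-2\zeta}\ell$ and $e^{\zeta/2}A$ are real power series in $e^{-\zeta}$ with constant term $1$. So $S-\zeta^2$ is a real power series too, and its constant term is found by letting $u\to\infty$ in \eqref{eq:dilog}. Periodicity extends to $\Omega$ by analytic continuation.

(2) Near $\kappa$, each of $\log\ell$ and $A^{-2}$ is $\sqrt{\zeta-\kappa}$ times a holomorphic function that is positive at $\kappa$. As $u$ goes from $\kappa$ to $0$, $\ell+\ell^{-1}$ decreases from $2$ to $-2$. Hence $\log\ell(u\pm i0)$ moves along the imaginary axis from $0$ to $\pm\pi i$, and the claims follow.

(3) The derivative of $s(t\xi)$ is $\log|\ell|$, which is positive by \eqref{eq:hyp}. The second claim holds because (1) gives
\begin{equation}\label{eq:shift}
S(\zeta)=S(u)+4\pi ik\zeta+4\pi^2k^2\qquad(\zeta=u+2\pi ik).
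\end{equation}

(4) By (3) we may assume $\xi=a+(2m+1)\pi i$. By (1), $\rho(a):=S(\xi)-\xi^2$ is real and independent of $m$. Thus
\[
d(\xi)=a|\xi|^{-2}\bigl(a^2+\rho(a)+(4m+1)\pi^2\bigr).
\]
Since $(a^2+\rho)'=\log|\ell|>0$, it is enough to show $\rho(0)>-\pi^2$. For $0\le b<\pi$ the boundary value $\ell(ib)$ is not positive, and $\log\ell(0+i0)=\pi i$. Hence $\Im\log\ell(ib)<2\pi$, and $\rho(0)=\pi^2-\int_0^\pi\Im\log\ell(ib)\,db>-\pi^2$.
\end{proof}

Next we interpolate the terms $T_n$. Suppose that $\tau:=\hbar/2\pi i$ satisfies $|\arg\tau|\le\pi/6$. We use the double sine function, a symmetric form of Faddeev's quantum dilogarithm \cite{Faddeev,Ru}:
\[
\log D(w):=\int_0^\infty\left(\frac{\sinh((1-2w)t)}{2\sinh t\,\sinh\tau t}-\frac{1-2w}{2\tau t}\right)\frac{dt}{t}\qquad(0\le\Re w\le1).
\]
It extends meromorphically to $\C$, with poles at $-\tau/2-j-k\tau$ for integers $j,k\ge0$, and it satisfies
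\begin{equation}\label{eq:D}
\frac{D(w+\tau/2)}{D(w-\tau/2)}=2\sin\pi w,\quad
\frac{D(w+1)}{D(w)}=2\cos\frac{\pi w}{\tau},\quad D(w)D(1-w)=1 .
\end{equation}
Put $\Lambda(w):=\int_{1/2}^w\log(2\sin\pi t)\,dt$, with cuts along $(-\infty,0]$ and $[1,\infty)$. Estimates of the following kind are standard (compare \cite{AH,M25}).

\begin{lem}\label{lem:D}
As $\tau\to0$, the difference $\log D(w)-\Lambda(w)/\tau$ is $O(1)$ on compact subsets of $0\le\Re w\le1$. It is $O(\tau)$ on compact subsets of the domain $|\arg w|<3\pi/4$, $|\arg(1-w)|<3\pi/4$.
\end{lem}
\begin{proof}
The difference equals
\[
\int_0^\infty\frac{\sinh((1-2w)t)}{2\sinh t}\left(\frac1{\sinh\tau t}-\frac1{\tau t}\right)\frac{dt}t .
\]
In the first case the first factor is bounded, and the claim follows by rescaling $t$. In the second case we split $\sinh((1-2w)t)$ into two exponentials for $t\ge1$. We turn each of the two tails through an angle of at most $\pi/4$, so that $e^{-2wt}$, respectively $e^{-2(1-w)t}$, decays along it. The second factor is $O(|\tau t|)$ on these paths.
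\end{proof}

Now put
\[
G(z):=D\Bigl(\frac{z+u}{2\pi i}\Bigr)D\Bigl(\frac{z-u}{2\pi i}\Bigr),\qquad
\Psi(z):=\int_{\pi i}^z\log(2\cosh u-2\cosh t)\,dt .
\]
When both arguments of $D$ stay in a compact subset of the domain in Lemma~\ref{lem:D}, we have
\begin{equation}\label{eq:G}
G(z)=e^{\Psi(z)/\hbar}\bigl(1+O(\hbar)\bigr).
\end{equation}
From \eqref{eq:D} we obtain $G(\hbar/2)=\sinh(u/2)/(i\sin(\pi u/\hbar))$ and
\[
\frac{G(z+\hbar/2)}{G(z-\hbar/2)}=2\cosh u-2\cosh z,\qquad
\frac{G(z+2\pi i)}{G(z)}=2\cos\frac{2\pi u}\hbar+2\cos\frac{2\pi z}\hbar .
\]
Put $z_n:=(n+\frac12)\hbar$. For every $k\ge0$ it follows that, as meromorphic functions of $u$,
\begin{equation}\label{eq:T}
T_n=C_k\,G(z_n-2\pi ik),\qquad
C_k:=\frac{i\sin(\pi u/\hbar)}{\sinh(u/2)}\prod_{j=1}^k\Bigl(2\cos\frac{2\pi u}\hbar-Q^j-Q^{-j}\Bigr).
\end{equation}
For $u=\xi-2\pi im$ this becomes
\begin{equation}\label{eq:C}
C_k=(-1)^N\frac{Q^{m/2}-Q^{-m/2}}{2\sinh(u/2)}\prod_{j=1}^k(Q^m+Q^{-m}-Q^j-Q^{-j}).
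\end{equation}
This way of dividing the sum into blocks is taken from \cite{M22}.

Let $L_k:=(\Z+\frac12)\hbar-2\pi ik$ and $e_k(z):=e^{2\pi i(z+2\pi ik)/\hbar}$. Let $\sigma$ be a segment of the line through $L_k$, oriented by $\hbar$, with ends not in $L_k$. Let $\sigma^+$ and $\sigma^-$ be paths with the same ends on its left and right. If $G$ is holomorphic between them, the residue theorem for $G/(1+e_k)$ gives the Abel--Plana formula
\begin{equation}\label{eq:AP}
\hbar\sum_{z\in\sigma\cap L_k}G(z)=\int_\sigma G\,dz-\int_{\sigma^+}\frac{G\,dz}{1+e_k^{-1}}-\int_{\sigma^-}\frac{G\,dz}{1+e_k}.
\end{equation}
At distance at least $c|\hbar|$ from $L_k$, the two kernels are $O(e^{-2\pi\varrho/|\hbar|})$, where $\varrho$ is the distance to the line.

The next proposition is a locally uniform version of results in \cite{M13,M22,M25}. The case $m=1$, $u_0<\kappa$ is also in \cite{HS}.

\begin{prop}\label{prop:slit}
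Let $m\ge1$ and $0<u_0\le\kappa$. There is a disc $U$ centered at $\xi_0:=u_0+2\pi im$ such that
\[
2\sinh(\xi/2)\,J_N(E;e^{\xi/N})=\sqrt{2\pi/\hbar}\;A(\xi)\,e^{S(\xi)/\hbar}\bigl(1+O(\hbar)\bigr)
\]
holds locally uniformly in the following sets:
\begin{enumerate}
\item in $U$ if $u_0<\kappa$, with $A$ and $S$ continued across $\Sigma_m$ from below;
\item in the sector $-\pi<\arg(\xi-\xi_0)<\pi/2$ of $U$ if $u_0=\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $u:=\xi-2\pi im$. We first take $\xi=\xi_0$. Write $z=x+iy$ and put
\[
\epsilon:=\frac{u_0}{2\pi m}<\frac16,\qquad \nu:=\frac{2\pi mN}{|\xi_0|^2},\qquad F:=\Im\Psi+\epsilon\Re\Psi,
\]
so that $|e^{\Psi/\hbar}|=e^{\nu F}$. In the strip $0<y<2\pi$, the function $2\cosh u_0-2\cosh z$ avoids $(-\infty,0]$, so $|\Im\Psi'|<\pi$. The function $F$ is continuous on the closed strip.

Let $\Pi$ be the polygonal path with vertices $u_0$, $0$, $2\pi i$, $2\pi i+u_0$. On its vertical edge $F(iy)=\int_\pi^y\log(2\cosh u_0-2\cos t)\,dt$, with end values $\mp\pi u_0$. On its horizontal edges $\partial_xF=\epsilon\log(2\cosh u_0-2\cosh x)<0$ for $x>0$. Hence $F|_\Pi$ attains its maximum $F_*>0$ only at
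\[
z_*:=2\pi i-i\arccos(\cosh u_0-\tfrac12).
\]
Fix a short arc $\gamma$ of $\Pi$ around $z_*$.

For $0\le k<m$, the set $L_k$ lies on the line $x=x_k(y):=\epsilon(y+2\pi k)$. This line crosses the closed strip within $0\le x\le u_0$ and misses $z_*$. So the function $F_k:=F-2\pi|x-x_k(y)|$ is smaller than $F_*-c$ near $\Pi$. For small $\eta>0$ let $\sigma_k$ be the part $\eta\le y\le2\pi-\eta$ of the line, with its ends moved by $O(\hbar)$ to lie midway between points of $L_k$. Let $\sigma_k^+$ and $\sigma_k^-$ each consist of two horizontal segments and a segment of the line $x=0$, respectively $x=3$. On these paths the last two integrands in \eqref{eq:AP} are $O(e^{\nu F_k})$.

The path $\sigma_k^+$ is close to $\Pi$, so $F_k<F_*-c$ on it. For $0\le x\le3$ we have $\Re\Psi'\le\log(3+2\cosh3)<4$, and therefore
\[
\partial_x(F-2\pi x)=\Im\Psi'+\epsilon\Re\Psi'-2\pi<-\pi+\tfrac23<-2.4 .
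\]
Thus $F_k$ decreases with $x$ on the horizontal parts of $\sigma_k^-$. On its vertical part $F_k<F_*+2\pi\kappa-7.2<F_*-0.9$. So both error integrals in \eqref{eq:AP} are $O(e^{\nu(F_*-c)})$.

Next we deform $\sigma_k$ to a path close to $\Pi$ that contains $\gamma$. Formula \eqref{eq:G} is valid near $\gamma$ even if $z_*=2\pi i$, since the arguments of $D$ are then near $1\pm i\kappa/2\pi$. We obtain
\[
\hbar\sum_{z\in\sigma_k\cap L_k}G(z)=\int_\gamma G\,dz+O(e^{\nu(F_*-c)}).
\]

Each nonzero term of \eqref{eq:habiro} not yet counted comes $O(\eta N)$ steps after $T_0=1$ or after the last term of some $\sigma_k$. One step multiplies $T_n$ by a bounded factor. Moreover $F_*>0$, and $F<F_*-c$ at the ends of $\sigma_k$ with $c$ independent of $\eta$. So for small $\eta$ these terms fall within the error, after decreasing $c$. Since $|Q|$ is exponentially large, \eqref{eq:T} and \eqref{eq:C} give
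\begin{equation}\label{eq:local}
2\sinh(u/2)J_N(E;e^\hbar)=\frac{(-1)^NQ^{m^2-m/2}}{\hbar}\left(\int_\gamma G\,dz+O(e^{\nu(F_*-c)})\right).
\end{equation}
Now fix $\eta$. All inequalities above are strict, and all paths lie in compact sets where \eqref{eq:G} holds. Hence \eqref{eq:local} remains true uniformly for $\xi$ in a disc $U$, with the same $\gamma$, $\nu$, $F_*$ and a smaller $c$.

Near $\gamma$ we have $\Psi(2\pi i+t)=\pi iu+\Phi(t)$, and $e^{\pi iu/\hbar}=(-1)^NQ^{m/2}$. We claim that
\begin{equation}\label{eq:saddle}
e^{-\pi iu/\hbar}\int_\gamma G\,dz=\sqrt{2\pi\hbar}\;A(u)\,e^{S(u)/\hbar}\bigl(1+O(\hbar)\bigr).
\end{equation}
If $U$ is small, this term dominates the error in \eqref{eq:local}. The proposition then follows from \eqref{eq:shift} and Lemma~\ref{lem:S}(1).

Suppose $u_0<\kappa$, and continue $\varphi$ from below. Then $\Phi'(\varphi)=0$, $\Phi(\varphi)=S(u)$ and $\Phi''(\varphi)=-A(u)^{-2}$. At $u=u_0$ we have $2\pi i+\varphi=z_*$, a nondegenerate maximum of $F|_\gamma$. So the saddle point method gives \eqref{eq:saddle} uniformly near $u_0$. The sign is correct because the argument of $\sqrt\hbar\,A(u_0-i0)$ is within $\pi/4$ of the direction $\pi/2$ of $\gamma$.

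Suppose $u_0=\kappa$. The function $\Phi$ is odd, and $\Phi(t)=-t^3/3+O(t^5)$ at $u=\kappa$. By \cite{CFU} there is a local coordinate $\tilde t$, holomorphic in $(t,u)$ and tangent to $t$ at $u=\kappa$, such that
\[
\Phi=\lambda\tilde t-\tilde t^{\,3}/3,\qquad \lambda=\sqrt5\,(u-\kappa)+O\bigl((u-\kappa)^2\bigr).
\]
The arc $\gamma$ comes from the direction $-i$ and leaves in the direction $1$. These lie in the valleys of $e^{-\tilde t^3/3\hbar}$ centered at the arguments $(\arg\xi-2\pi)/3$ and $(\arg\xi)/3$. The integral of $e^{\Phi/\hbar}d\tilde t$ between these valleys is
\[
2\pi e^{\pi i/6}\hbar^{1/3}\operatorname{Ai}\bigl(e^{2\pi i/3}\hbar^{-2/3}\lambda\bigr).
\]
In our sector the variable of $\operatorname{Ai}$ has argument in $(-\pi,\pi)$, since $\pi/3<\arg\xi<\pi/2$. In this range the steepest descent contour of the Airy integral passes through $\tilde t=\sqrt\lambda$, which contributes $\sqrt{\pi\hbar}\,\lambda^{-1/4}e^{S(u)/\hbar}$. The other saddle point is absent or exponentially smaller. We use the same contour with the holomorphic amplitude $(dt/d\tilde t)(1+O(\hbar))$. Since $dt/d\tilde t=\sqrt2\,\lambda^{1/4}A(u)$ at the saddle point, we obtain \eqref{eq:saddle}.
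\end{proof}

We now fix $\hbar$ and vary the color. Put $\zeta:=n\hbar$ and $y_n:=2\sinh(\zeta/2)J_n(E;e^\hbar)$. The recurrence relation of the figure-eight knot \cite{GL05} (see also \cite{CM,HS}) can be written as
\[
(\cL y)_n:=a_ny_{n+1}-b_ny_n+c_ny_{n-1}=f_n,
\]
where
\begin{gather*}
a_n:=\frac{\sinh(\zeta-\hbar/2)}{\sinh\zeta},\qquad c_n:=\frac{\sinh(\zeta+\hbar/2)}{\sinh\zeta},\\
b_n:=2\cosh2\zeta-2\cosh\zeta-2\cosh\hbar,\qquad f_n:=4a_nc_n\cosh(\zeta/2)\sinh\zeta .
\end{gather*}
We compare $y_n$ with the values at $\zeta=n\hbar$ of
\[
R(\zeta):=\frac{2\sinh(\zeta/2)}{\Delta(e^\zeta)},\qquad Z^\pm(\zeta):=\sqrt{2\pi/\hbar}\;A(\zeta)\,e^{\pm S(\zeta)/\hbar},
\]
which we denote by $R_n$ and $Z^\pm_n$.

\begin{prop}\label{prop:max}
Fix $\delta>0$ and $M>0$. Let $\hbar$ be sufficiently small with $\Re\hbar\ge\delta|\hbar|$, and let $\mu\in\C$. Let $n_0<n_1$ be such that the segment $[n_0\hbar,n_1\hbar]$ has distance at least $\delta$ from $\C\setminus\Omega$. Suppose that
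\begin{equation}\label{eq:max}
|y_n-R_n-Z_n^+-\mu Z_n^-|\le M|\hbar|\,W_n,\qquad W_n:=|\hbar|+|Z_n^+|+|\mu Z_n^-|,
\end{equation}
holds for $n=n_0$ and $n=n_1$. Then it holds for $n_0\le n\le n_1$, with $M$ replaced by a constant depending only on $M$ and $\delta$.
\end{prop}
\begin{proof}
All constants below are independent of $n_0$, $n_1$ and $\mu$. We first show that
\begin{equation}\label{eq:res}
\cL Z^\pm/(\ell Z^\pm)=O(\hbar^2e^{-\Re\zeta}).
\end{equation}
By Lemma~\ref{lem:S}(1) and Taylor's formula,
\[
Z^+_{n\pm1}/Z^+_n=\ell^{\pm1}\bigl\{1+\hbar(S''/2\pm A'/A)+O(\hbar^2)\bigr\}.
\]
Also $a_n,c_n=1\mp\frac\hbar2\coth\zeta+O(\hbar^2)$ and $b_n=\ell+\ell^{-1}+O(\hbar^2)$. So the constant term of $\cL Z^+/Z^+$ vanishes, and the coefficient of $\hbar$ is
\[
\frac{\ell-\ell^{-1}}2\,\frac{d}{d\zeta}\log\frac{A^2(\ell-\ell^{-1})}{\sinh\zeta}.
\]
This is zero, because $A^2(\ell-\ell^{-1})=2\sinh\zeta$ by \eqref{eq:phi}. The same holds for $Z^-$. For large $\Re\zeta$, the left hand side of \eqref{eq:res} is holomorphic in $(e^{-\zeta},\hbar)$. It vanishes at $e^{-\zeta}=0$, where $a_nZ^+_{n+1}/(\ell Z^+_n)$, $c_nZ^-_{n-1}/(\ell Z^-_n)$ and $b_n/\ell$ equal $1$ and the remaining terms equal $0$. This proves \eqref{eq:res}. By \eqref{eq:hyp} we also have
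\begin{equation}\label{eq:mono}
|Z^+_{n+1}/Z^+_n|\ge1+c,\qquad|Z^-_{n}/Z^-_{n+1}|\ge1+c .
\end{equation}

Next we construct solutions $Y^\pm=Z^\pm(1+O(\hbar))$ of $\cL Y=0$. For $Y^+=Z^+\phi$ the equation is
\[
\phi_{n+1}-\phi_n=\frac{c_nZ^+_{n-1}}{a_nZ^+_{n+1}}(\phi_n-\phi_{n-1})-\frac{(\cL Z^+)_n}{a_nZ^+_{n+1}}\,\phi_n .
\]
The first coefficient has modulus at most $1-c$. By \eqref{eq:res}, the moduli of the second coefficients have sum $O(\hbar)$. Starting from $\phi_{n_0}=\phi_{n_0+1}=1$, we get $\sum|\phi_{n+1}-\phi_n|=O(\hbar)\max|\phi_n|$, and hence $\phi=1+O(\hbar)$. We construct $Y^-$ in the same way, going down from $n_1$.

We also need a solution $Y^0=R+O(\hbar^2)$ of $\cL Y=f$. Since
\[
(2-\ell-\ell^{-1})R=(3-X)(X+2)R=4\cosh(\zeta/2)\sinh\zeta,
\]
we have $f-\cL R=O(\hbar^2\ell)$. Put $\rho_n:=Y^+_{n+1}/Y^+_n=\ell(1+O(\hbar))$. The equation $\cL x=f-\cL R$ is equivalent to the system
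\[
a_n\rho_nx'_n=c_nx'_{n-1}+(f-\cL R)_n,\qquad x_n=x_{n+1}/\rho_n-x'_n .
\]
We solve the first equation upward from $x'_{n_0}=0$, and then the second downward from $x_{n_1}=0$. Both recursions are uniform contractions, so $x=O(\hbar^2)$. We put $Y^0:=R+x$.

Now write
\[
y-Y^0-Y^+-\mu Y^-=\alpha_1\,Y^+/Y^+_{n_1}+\alpha_0\,Y^-/Y^-_{n_0}.
\]
By \eqref{eq:mono}, $W_n/|Z_n^+|$ decreases and $W_n/|Z_n^-|$ increases. Hence for $n_0\le n\le n_1$,
\begin{equation}\label{eq:W}
W_{n_1}|Y^+_n/Y^+_{n_1}|=O(W_n),\qquad W_{n_0}|Y^-_n/Y^-_{n_0}|=O(W_n).
\end{equation}
Evaluating at $n_0$ and $n_1$ gives two linear equations for $\alpha_0$ and $\alpha_1$. Their matrix has diagonal entries $1$ and off-diagonal entries of modulus at most $1-c$. Their right hand sides are $O(\hbar W_{n_0})$ and $O(\hbar W_{n_1})$. Solving them and using \eqref{eq:W}, we get $\alpha_j=O(\hbar W_{n_j})$. A second use of \eqref{eq:W} completes the proof.
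\end{proof}

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use $s$ and $\omega$ from Lemma~\ref{lem:S}, and put $\mu_j:=\varepsilon_jQ^{2j^2}$. The theorem is the estimate \eqref{eq:max} for $n=N$ and $\mu=\mu_m$. On compact parts of $\R_{>0}\xi\cap\Omega$ we have
\[
|Z^+|\asymp\sqrt N\,e^{Ns},\qquad|\mu_jZ^-|\asymp\sqrt N\,e^{N(2j^2\omega-s)}\quad(j\ge1).
\]
So $Z^+$ is exponentially larger than $R$ and $\mu_jZ^-$ where $s>j^2\omega$. For $j\ge1$, $\mu_jZ^-$ is exponentially larger than $R$ and $Z^+$ where $s<j^2\omega$. By Lemma~\ref{lem:S}(2) and \eqref{eq:shift}, the continuation of $Z^+$ across $\Sigma_j$ from below equals $\mu_jZ^-$ at the points $n\hbar$. For $\xi$ near an interior point of a slit, the theorem therefore follows from Proposition~\ref{prop:slit}(1) and Lemma~\ref{lem:S}(2),(3).

Let $\xi\in\Omega$, and consider the component of $\R_{>0}\xi\cap\Omega$ that contains $\xi$. It starts on a slit $\Sigma_j$ with $j\ge1$, or at the origin, in which case we put $j:=0$. It ends on $\Sigma_{j+1}$ or at infinity. We check \eqref{eq:max} with $\mu=\mu_j$ near both ends. At a finite end we take $n\hbar$ within $|\hbar|$ of a fixed point of the component close to that end.

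\emph{Start at the origin.} For $|\zeta|\le1/4$, all factors in \eqref{eq:habiro} for the color $n$ have modulus less than $1/2$, and so does $X-2$. For $k<n$, the $k$th term differs from $(X-2)^k$ by $O(k^32^{-k}\hbar^2)$. Hence $y_n=R_n+O(\hbar^2)$. By Lemma~\ref{lem:S}(2) we have $s<0$ near the origin, so $Z_n^+$ is exponentially small.

\emph{Start at an interior point of $\Sigma_j$.} Proposition~\ref{prop:slit}(1), applied to $(n,n\hbar)$ in place of $(N,\xi)$, gives $y_n=\mu_jZ_n^-(1+O(\hbar))$. Here $s<j^2\omega$ by Lemma~\ref{lem:S}(2),(3).

\emph{Start at $\kappa+2\pi ij$.} Proposition~\ref{prop:slit}(2) gives $y_n=Z_n^+(1+O(\hbar))$. Here $s>j^2\omega$, because $s$ increases from the value $j^2\omega$.

\emph{End on $\Sigma_{j+1}$.} Either part of Proposition~\ref{prop:slit} gives $y_n=Z_n^+(1+O(\hbar))$. The limit of $s$ at this end is at least $(j+1)^2\omega$, so $s>j^2\omega$ near it.

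\emph{End at infinity.} Fix $\hbar$ and let $n\to\infty$. The $k$th term of \eqref{eq:habiro} is
\[
e^{kn\hbar}\prod_{l=1}^k\bigl(1-e^{-(n-l)\hbar}\bigr)\bigl(1-e^{-(n+l)\hbar}\bigr).
\]
The products are bounded independently of $k$ and $n$, so the term $k=n-1$ dominates. By Lemma~\ref{lem:S}(1) and the transformation law of Dedekind's eta function,
\[
\lim_{n\to\infty}\frac{y_n}{Z_n^+}=\sqrt{\frac\hbar{2\pi}}\,e^{\pi^2/6\hbar}\prod_{l\ge1}(1-e^{-l\hbar})=e^{\hbar/24}\prod_{l\ge1}(1-Q^{-l})=1+O(\hbar).
\]
Also $R_n/Z_n^+\to0$ and $Z_n^-/Z_n^+\to0$. So \eqref{eq:max} holds for some $n_1>N$, with $M$ independent of $\hbar$.

Proposition~\ref{prop:max} now gives \eqref{eq:max} at $n=N$ with $\mu=\mu_j$. If $j=m$, we are done. If $j<m$, the component meets $\Im\zeta=2\pi m$ at a point with real part greater than $\kappa$. Then $s(\xi)>m^2\omega$ by Lemma~\ref{lem:S}(2),(3), and both $\mu_jZ_N^-$ and $\mu_mZ_N^-$ are absorbed in $O(\hbar Z_N^+)$.

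Finally, the same $j$, $\delta$ and $M$ serve for all parameters close to $\xi$, because the estimates at the ends are locally uniform. This proves the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imag}]
Here $\hbar=ih$ and $\tau>0$, and we take $u=i\beta$. For a complex variable $y$ put $g(y):=G(iy)$ and $\psi(y):=\Psi(iy)/i$. Then \eqref{eq:T} reads
\[
T_n=2p_k\sin\vartheta_k\;g\bigl((n+\tfrac12)h-2\pi k\bigr),\qquad
p_k:=\frac{(-1)^k}{2\sin(\beta/2)}\prod_{j=-k}^{k-1}2\sin\vartheta_j,
\]
and $B_N=\sum_k2p_ke^{i\vartheta_k}$. We assume $\beta>0$ until the last paragraph.

The function $\Re\Lambda$ is continuous on $\C$. It satisfies $\Re\Lambda(w+1)=\Re\Lambda(w)+\pi|\Im w|$ and $\Re\Lambda(1-\bar w)=-\Re\Lambda(w)$. Hence
\begin{equation}\label{eq:lines}
\Re\psi=-\pi|\Im y|,\quad0,\quad\pi|\Im y|\qquad\text{on}\quad\Re y=0,\quad\pi,\quad2\pi,
\end{equation}
respectively. The derivative of $\Re\psi$ in the real direction is $\log|2\cos\beta-2\cos y|$. Fix $Y$ so large that it exceeds $1$ on $|\Im y|=Y$. Put
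\[
\Theta_k(y):=\frac{\cos(\pi(y-\beta)/h)}{\cos(\pi(y+2\pi k)/h)}=\cos\vartheta_k+\sin\vartheta_k\tan\frac{\pi(y+2\pi k)}h .
\]
By \eqref{eq:D},
\[
g_1(y):=2\cos\frac{\pi(y-\beta)}h\;g(y)=D\Bigl(\frac{y+\beta}{2\pi}\Bigr)D\Bigl(1+\frac{y-\beta}{2\pi}\Bigr),
\]
and this function is holomorphic for $\Re y\ge-\beta$. Lemma~\ref{lem:D} and \eqref{eq:D} give $D(w)=O(e^{\Re\Lambda(w)/\tau})$ on bounded subsets of $\Re w\ge0$. So for bounded $y$,
\begin{equation}\label{eq:gb}
g=O(e^{\Re\psi/h})\quad(\Re y\ge\beta),\qquad \Theta_kg=O(e^{\Re\psi/h})\quad(\Re y\ge-\beta).
\end{equation}
The second bound requires $y$ to have distance at least $ch$ from $L_k':=(\Z+\frac12)h-2\pi k$.

For $0\le k\le\lfloor r\rfloor$ choose real numbers $x_0,x_1,x_2$ within $h$ of $0,\pi,2\pi$ and at distance at least $ch$ from $L'_k$. We arrange that the intervals $[x_0,x_2]+2\pi k$ are adjacent and that the first begins at $0$. If $\beta=\pi$ we take $x_1=\pi$. This is allowed, because $(2k+1)\pi/h=(2k+1)N/(2r)$ and $2r$ is odd.

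By the residue theorem, the terms $T_n$ belonging to $[x_0,x_1]$ have sum
\begin{equation}\label{eq:rect}
\frac{ip_k}h\oint\Theta_k\,g\,dy,
\end{equation}
taken around the rectangle $[x_0,x_1]\times[-Y,Y]$. If $\sin\vartheta_k=0$, this holds by continuity in $\beta$ with $h$ fixed. By \eqref{eq:lines}, \eqref{eq:gb} and the choice of $Y$, the left, top and bottom sides contribute $O(1)$. On the right side $g$ is bounded, and $\Theta_k=e^{\pm i\vartheta_k}+O(e^{-2\pi|\Im y|/h})$ for $\pm\Im y>0$. By Cauchy's theorem, moving the integral of $g$ from $x_1$ to $\pi$ changes it by $O(h)$. Since $g(\bar y)=\overline{g(y)}$, the sum \eqref{eq:rect} equals
\[
-2p_k\Re(e^{i\vartheta_k}I_1)+O(1),\qquad I_1:=\frac1h\int_0^Yg(\pi+is)\,ds .
\]

To the terms belonging to $[x_1,x_2]$ we apply \eqref{eq:AP}, using the two halves of the boundary of $[x_1,x_2]\times[-Y,Y]$. On them $\Re\psi-2\pi|\Im y|\le-\pi|\Im y|+O(h)$. So these terms have sum
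\[
2p_k\sin\vartheta_k\,I_2+O(1),\qquad I_2:=\frac1h\int_\pi^{2\pi}g(y)\,dy .
\]
Adding over $k$, we obtain
\begin{equation}\label{eq:II}
J_N=-\Re(B_NI_1)+I_2\Im B_N+O(1).
\end{equation}
It remains to evaluate $I_1$ and $I_2$ by \eqref{eq:G} and \eqref{eq:gb}. Note that $\psi(\pi+is)=i\chi(s)$.

Suppose $\beta<2\pi/3$. Then $\chi'>0$, and integration by parts gives $I_1=O(1)$. On $[\pi,2\pi]$, the function $\Re\psi$ increases from $0$ to $\psi(2\pi-\theta)=V(\beta)$, then decreases, and possibly increases again to its final value $0$. Since $\psi''(2\pi-\theta)=-2\sin\theta$, Laplace's method gives
\[
I_2=\sqrt{\pi/(h\sin\theta)}\;e^{V(\beta)/h}\bigl(1+O(h)\bigr).
\]
For $m\ge1$, \eqref{eq:C} and \eqref{eq:habiro} give $\Im B_N=\sum_kC_k=J_m(E;Q)\sin\vartheta_0/\sin(\beta/2)$, where $Q=e^{-2\pi iN/r}$. This proves (2) for $\beta>0$.

Suppose $\beta=2\pi/3$. Then $\psi(\pi+t)=-t^3/3+O(t^5)$. Moreover $\chi'(s)>0$ for $s>0$, and $\Re\psi$ is negative on $(\pi,2\pi)$ with nonzero slope at $2\pi$. Hence $I_2=3^{-2/3}\Gamma(1/3)h^{-2/3}+O(1)$ and $I_1=e^{\pi i/6}I_2+O(1)$. Since $e^{\pi i/6}+i=\sqrt3\,e^{\pi i/3}$, formula \eqref{eq:II} gives (3).

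Suppose $\beta>2\pi/3$. Then $\Re\psi\le-c\min(y-\pi,2\pi-y)$ on $[\pi,2\pi]$, so $I_2=O(1)$. The only critical point of $\chi$ is $s_0$, and $\chi''(s_0)=2\sinh s_0$. The method of stationary phase gives
\[
I_1=\sqrt{\pi/(h\sinh s_0)}\;e^{i\chi(s_0)/h+\pi i/4}+O(1).
\]
If $\beta=\pi$, formula \eqref{eq:G} is not available at $s=0$. In that case we first replace the part $0\le s\le s_0/2$ of the path by the other three sides of a thin rectangle on its right. There $\Re\psi\le-c(\Re y-\pi)$, so this part contributes $O(1)$. This proves (4).

Suppose $r<1/3$. All nonzero terms belong to $(0,\beta)$, so $J_N$ equals \eqref{eq:rect} with $k=0$ and $x_0=0$. We may move the right side a small fixed distance to the left, where $\Re\psi<0$. Up to an exponentially small error only the left side remains, and
\[
J_N=\frac1{2\sin(\beta/2)}\int_{-Y/h}^{Y/h}\frac{g_1(iht)}{2\cosh\pi t}\,dt+o(1).
\]
Put $a:=2\sin(\beta/2)$. We have $|g_1(iht)|=1$ by \eqref{eq:D}, and $g_1(iht)\to a^{2it}$ by Lemma~\ref{lem:D}. By dominated convergence, $J_N\to a^{-1}(a+a^{-1})^{-1}=1/(3-2\cos\beta)$. This is (1).

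Finally let $\beta=0$. Then $C_k\ge0$ for all $k$, and $\sum_{k<m}C_k=(2\pi/h)J_m(E;Q)$. On $[0,2\pi]$ we have $g=O(e^{\psi/h})$, and $\psi$ has its only maximum at $5\pi/3$. Laplace's method, applied to the sum of $g$ over each $L_k'\cap[0,2\pi)$, gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MY}]
Put $\xi:=u+2\pi i$. On the lower side of $\Sigma_0$, the root in the definition of $\sz$ is $-2\sinh\varphi$. So \eqref{eq:phi} gives $\sz(1-\sz)=\frac14-(\sinh u+\sinh\varphi)^2=-\ell$, and hence $v/2=\log\ell+\pi i$. By \eqref{eq:dilog}, $S(0-i0)=iV(0)=H(0)$. Therefore
\[
H(u)=S(u)+2\pi iu=S(\xi)-2\pi i\xi\qquad(\Re u>0,\ \Im u<0).
\]
Continuing across the slit, we get $H(u)\equiv8\pi^2-S(\xi)\pmod{2\pi i\xi}$ for $\Re u>0$ and $\Im u\ge0$. For such $u$ we have $d(\xi)=\Re(S(u)/\xi)$, which by Lemma~\ref{lem:S}(2) is negative if $u$ is real or small. Now (1) follows from Remark~\ref{rem:d} and Lemma~\ref{lem:S}(4).

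The values of $J_N$ at $u$ and at $-\bar u$ are complex conjugate. Since $H$ is imaginary on the real axis, $-\overline{H(-\bar u)}=H(-u)$. The map $u\mapsto-u$ exchanges $\sz$ and $\sw$, and $\sz(1-\sz)\sw(1-\sw)=1$. So $v$ is odd, and $H(-u)=H(u)-2\pi iu$. This proves (2).

By W.~Thurston \cite[Chapter~4]{Thurston}, every hyperbolic Dehn surgery along $E$ is given by shapes $\sz,\sw$ in the upper half-plane with
\[
\sz(1-\sz)\sw(1-\sw)=1,\qquad u=\log\sw+\log(1-\sz),\qquad pu+qv=2\pi i .
\]
Thus $|\Im u|<\pi$. The first two equations give $(\sz+\sw-1)^2=(X-3)(X+1)$ and $\sw-\sz=2\sinh u$. Since $\Im(\sz+\sw)>0$, we have $u\in\cU$, and the shapes are those defined in Section~2. If $u$ were imaginary, then $v$ would be real, so $pu=2\pi i$ and $qv=0$. On $\cU$ the function $v$ vanishes only at $0$. Hence $q=0$ and $p=\pm1$, which contradicts $|\Im u|<\pi$. Changing the sign of $(p,q)$ changes that of $u$, and (3) follows.
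\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dioph}]
Put $t_N:=e^{2\pi iN/r}$, so that $|2\sin\vartheta_0|=|t_N^m-1|$. By Theorem~\ref{thm:imag}(2), the first two assertions follow once we know that $P_m(t_N)\not\to0$. For irrational $r$ this holds because the $t_N$ are dense in the unit circle.

Let $r=a/b$ in lowest terms. Then $t_N$ runs periodically through all $a$th roots of unity. Since $b\ge4$ we have $a>m$, so some prime power divides $a$ but not $m$. Let $t$ be a root of unity of this order. Then $t^m\ne1$. Moreover $J_m(E;t)\equiv1$ modulo $1-t$, which is not a unit of $\Z[t]$. Hence $P_m(t)\ne0$.

For each $\epsilon>0$, the set of $r$ with $|P_m(t_N)|<e^{-\epsilon N}$ has exponentially small measure. So the condition holds almost everywhere by the Borel--Cantelli lemma. On the other hand, the set of $r$ with $|P_m(t_N)|<e^{-N}$ for infinitely many $N$ is a $G_\delta$ set containing all rational $r$.
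\end{proof}

\section*{Appendix. Other knots}
The change from $H(u)$ to $H(-u)$ in Corollary~\ref{cor:MY} makes the growth rate non-analytic across the imaginary axis. We show that no knot can avoid this. Taking $\phi(\xi)=H(\xi-2\pi i)/\xi$ in the following theorem disproves Conjecture~\ref{conj} for every hyperbolic knot, even if any null set of parameters is excluded.

\begin{thmA}
Let $K$ be a knot. There is no holomorphic function $\phi$ near $2\pi i$ with $\Re\phi(2\pi i)>0$ such that
\[
\limsup_{N\to\infty}\frac{\log|J_N(K;e^{\xi/N})|}N=\Re\phi(\xi)
\]
for almost all $\xi$ near $2\pi i$.
\end{thmA}
\begin{proof}
We use three known facts. The first two are due to Garoufalidis and L\^e \cite{GL11}, who also used them to study rational $\xi/2\pi i$. The third follows from Habiro's cyclotomic expansion \cite{Habiro}.
\begin{enumerate}
\item The absolute values of the coefficients of $J_N(K;t)$ have sum $e^{O(N)}$, and its exponents are $O(N^2)$. So $|J_N(K;e^{\xi/N})|\le e^{O(N)}$ uniformly for bounded $\xi$.
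\item The functions $J_n(K;e^{\xi/n})$, $n\ge1$, are uniformly bounded near $\xi=0$.
\item If $t^N=t^n$, then $J_N(K;t)=J_n(K;t)$.
\end{enumerate}
Suppose that $\phi$ exists. Use the coordinate $w:=1-2\pi i/\xi$, and put
\[
F_N(w):=e^{-N\phi(\xi)}J_N(K;e^{\xi/N}).
\]
Choose $\varrho>0$ so that the hypothesis holds and $\Re\phi\ge c>0$ on $|w|\le2\varrho$. By (1) and dominated convergence, the integral of $\log^+|F_N|$ over this disc is $o(N)$. Since $\log^+|F_N|$ is subharmonic, $|F_N|\le e^{o(N)}$ uniformly on $|w|\le\varrho$.

Let $\epsilon>0$ be small and $p:=\lfloor\epsilon N\rfloor$. At $w=n/N$ with $1\le n\le p$, we have $e^{\xi/N}=e^{2\pi i/(N-n)}$. So (2) and (3) give $F_N(n/N)=O(e^{-cN})$. We interpolate $F_N$ at these $p$ points. On $|w|\le\epsilon$, the absolute values of the Lagrange basis polynomials have sum at most
\[
\sum_{n=1}^p\frac{(2\epsilon N)^{p-1}}{(n-1)!\,(p-n)!}=\frac{(4\epsilon N)^{p-1}}{(p-1)!}\le e^{4\epsilon N}.
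\]
Hermite's integral for the remainder, taken over $|w|=\varrho$, now gives
\[
|F_N(w)|\le O\bigl(e^{(4\epsilon-c)N}\bigr)+e^{o(N)}\Bigl(\frac{2\epsilon}{\varrho-\epsilon}\Bigr)^{p}\qquad(|w|\le\epsilon).
\]
If $\epsilon<\min(c/4,\varrho/3)$, then $F_N$ decays exponentially on a disc. This contradicts the hypothesis.
\end{proof}

\end{document}
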